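\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Hn}{\mathcal H_n}
\newcommand{\Mn}{\mathcal M_n}
\newcommand{\Bn}{\mathcal B_n}
\begin{document}
\title{A symmetrization formula for the incompressible representations of the Birman-Wenzl-Murakami algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Pasquier's theorem that the lowest degree polynomials obeying a three point cancellation condition carry an irreducible representation of the Birman-Wenzl-Murakami algebra. They are obtained all at once by symmetrizing a single product with the Yang-Baxter matrix, and an elementary count shows that there are no others.
\end{abstract}

\section{Introduction and Conclusion}

This paper returns to a theorem of Pasquier \cite{Pas}, which connects a deformation of the Pfaffian state of the quantum Hall effect with the Birman-Wenzl-Murakami (B.M.W.) algebra \cite{BW,Mur}. Our purpose is to prove it more simply.

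The states of Moore and Read \cite{MR} and of Read and Rezayi \cite{RR} are built from symmetric polynomials which vanish when $k+1$ variables meet. Feigin, Jimbo, Miwa and Mukhin \cite{FJMM} deformed this condition by spreading the variables along a geometric progression. Pasquier took $k=2$ and gave up the symmetry. His polynomials depend on $n=2m$ variables, continued by the rule $z_{i+n}=p^2q^4z_i$, and satisfy
\begin{equation}\label{wheel0}
\psi(z_i=z,\ z_j=q^2z,\ z_k=q^4z)=0\qquad\text{for } i<j<k<i+n .
\end{equation}
The theorem asserts that, for generic $p$ and $q$, the solutions of lowest degree form an irreducible B.M.W. module, dual to the module of tangles with $n$ ends.

In \cite{Pas} a basis is built one polynomial at a time, by applying divided differences to a factorized solution. The difficult step is then to show that it transforms correctly under the Temperley-Lieb generators. This is done by computing a row of the matrix $e_1$ with the affine Hecke relations, following an argument of Di Francesco and Zinn-Justin \cite{DFZJ} for the $O(1)$ crossing loop model. For the rational limit, the Brauer algebra, Knutson and Zinn-Justin \cite{KZJ1,KZJ2} gave an existence proof from the same starting point, and identified the polynomials with multidegrees of algebraic varieties.

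Here we write down the whole basis in one formula. The Yang-Baxter matrix defines an action of the symmetric group on functions with values in tangles. We sum over this action the function
\[
\alpha\ {\prod_{k<l}}'\ \frac{(qz_k-q^{-1}z_l)(pz_k-p^{-1}z_l)}{z_k-z_l},
\]
where $\alpha$ is the tangle joining $1$ to $2$, $3$ to $4$, and so on, and the product omits these pairs. The sum is invariant by construction, so that no relation remains to be checked row by row. It is a polynomial because the numerator above cancels the poles of the Yang-Baxter matrices. A separate induction bounds the number of solutions of (\ref{wheel0}), and shows that the components of the sum exhaust those of lowest degree, a point which is only sketched in \cite{Pas}.

The proof takes two standard facts from the literature, both also used in \cite{Pas}: the tangle basis, and the Yang-Baxter equation. They are recalled in sections \ref{tangles} and \ref{YB}. The theorem is stated in section \ref{statement} and proved in sections \ref{count}--\ref{duality}. We end with the Pfaffian sum rule, and the appendix treats $n=4$. The transfer matrix interpretation and the side results in the last two appendices of \cite{Pas} are not discussed.

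\subsection{Credits}

Our sum is a shuffle product in the sense of Feigin and Odesskii \cite{FO}. Shuffle products twisted by an $R$-matrix were studied by Negu\c t \cite{Neg}, and Garbali and Zinn-Justin \cite{GZJ} related shuffle algebras to the commuting scheme, a close relative of the crossing loop model. We do not know of an earlier use of this formula for the present theorem. The count extends to distant indices the restriction map $E'$ of \cite{Pas}, in the manner of the filtrations of Feigin and Stoyanovsky \cite{FS}. The use of a commutant to identify the cyclic operator comes from \cite{Pas}, and so do the limiting polynomials (\ref{limit}). Finding linear factors by moving two variables next to each other is a device of \cite{DFZJ,KZJ2}. The Gram determinant argument is that of \cite{Mor}.

\section{The B.M.W. algebra}

We work over the field $K=\mathbb C(p,q)$, and put
\[
a=p^{-1}q^{-2},\qquad \epsilon=p-p^{-1},\qquad \tau=1-\frac{a-a^{-1}}{\epsilon}.
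\]
The algebra $\Bn$ has invertible generators $t_1,\dots,t_{n-1}$ which obey the braid relations and
\begin{equation}\label{bmw}
t_i-t_i^{-1}=\epsilon(1-e_i),\qquad e_it_i=t_ie_i=ae_i,\qquad e_it_j^{\pm1}e_i=a^{\mp1}e_i\quad(|i-j|=1),
\end{equation}
the first of these being the definition of $e_i$. It follows that $e_i^2=\tau e_i$ and $(t_i-a)(t_i+p^{-1})(t_i-p)=0$. We call $P_i^0=e_i/\tau$, $P_i^1$, $P_i^2$ the projectors of $t_i$ for the eigenvalues $a$, $-p^{-1}$, $p$.

\subsection{The module of tangles}\label{tangles}

Let $n=2m$. The space $\Hn$ is spanned by tangle diagrams in a disc with ends $1,\dots,n$, up to regular isotopy and the Kauffman relations: the first relation (\ref{bmw}) holds at each crossing, a curl is worth $a^{\pm1}$, and a free loop is worth $\tau$. The algebra $\Bn$ is the algebra of tangles on $n$ strands modulo the same relations, and acts on $\Hn$ by gluing. This is the module $\Bn e_1e_3\cdots e_{n-1}$ of \cite{Pas}.

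We use the following form of the basis theorem \cite[sections 2 and 4]{Mor}. For each pairing $\pi$ of the $n$ points, draw a diagram without loops or self-crossings in which two strands cross at most once, the one with the larger right end passing over. These $(n-1)!!$ diagrams, also denoted $\pi$, are a basis of $\Hn$. A diagram with $k$ crossings is a combination of basis diagrams with at most $k$ crossings, with coefficients in $\mathbb Z[a^{\pm1},\epsilon,\tau]$. Stacking the strands of $\pi$ in another order alters it only by diagrams with fewer crossings.

Two basis elements play a special part: $\alpha$, which pairs $2k-1$ with $2k$, and $\rho$, which pairs $k$ with $k+m$. Let $\sigma$ be the rotation $i\to i-1$ of the disc, so that $\sigma t_{i+1}=t_i\sigma$. It is the operator $a\,t_{n-1}^{-1}\cdots t_1^{-1}$ of \cite{Pas}. Indeed this braid drags the first end past all the others, and swinging the dragged strand across the diagram gives the rotated diagram with one curl, worth $a^{-1}$ as for $n=2$.

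Three facts can be read from the diagrams.
\begin{itemize}
\item[(T1)] The image of $e_i$ is spanned by the diagrams made of a small arc $(i,i+1)$ and a basis diagram on the other points. In particular $e_1e_3\cdots e_{n-3}\Hn=K\alpha$.
\item[(T2)] The vector $\alpha$ generates $\Hn$ under $t_1^{\pm1},\dots,t_{n-2}^{\pm1}$. To obtain $\pi$, first produce its lower strands on the points $1,\dots,n-2$ by induction, then drag the left end of the arc $(n-1,n)$ over them to its place.
\item[(T3)] Among the basis diagrams $\rho$ has $\binom m2$ crossings and all the others have fewer. Hence the coefficient of $\rho$ is zero in any diagram with fewer than $\binom m2$ crossings, and it is the same in $v$ and in $\sigma v$.
\end{itemize}

\subsection{Irreducibility}\label{irred}

To see that a determinant is not zero we shall use the \emph{Brauer limit} $p=e^h$, $q=e^{\beta h}$, $h\to0$, where $\beta$ is arbitrary. Then $a\to1$, $\epsilon\to0$ and $\tau\to2(1+\beta)$, so each element of the ring $R=\mathbb C[p^{\pm1},q^{\pm1},\tau]\subset K$ has a limit. In the limit a diagram reduces to its pairing, with a factor $\tau$ for each loop, and $t_i$ exchanges the points $i$ and $i+1$.

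\medskip\noindent\textbf{Lemma 1.} \emph{The module $\Hn$ is irreducible. An endomorphism $C$ of $\Hn$ which commutes with $t_1,\dots,t_{n-2}$ is a scalar.}

\medskip
Let $\pi^*\in\Bn$ be the tangle made of the mirror image of $\pi$ on one side and of $\alpha$ on the other. Then $\pi^*\pi'=\langle\pi|\pi'\rangle\alpha$, where $\langle\pi|\pi'\rangle\in R$ is the value of a closed diagram. In the Brauer limit this value is $\tau^\ell$, with $\ell=m$ if $\pi=\pi'$ and $\ell<m$ otherwise. The determinant of the $\langle\pi|\pi'\rangle$ thus tends to a monic polynomial in $\tau$, and is not zero. So every nonzero submodule contains $\alpha$, and equals $\Hn$ by (T2).

Next, $C$ commutes with $e_1e_3\cdots e_{n-3}$. By (T1), $C\alpha$ is a multiple of $\alpha$, and by (T2), $C$ is a scalar. \hfill$\square$

\section{Polynomial representations}

We write $b_{kl}=qz_k-q^{-1}z_l$ and $c_{kl}=pz_k-p^{-1}z_l$. For a permutation $w$ we put $z_w=(z_{w(1)},\dots,z_{w(n)})$, and $s_i$ is the transposition of $i$ and $i+1$.

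\subsection{The Yang-Baxter matrix and its projectors}\label{YB}

The elements $t_i+\epsilon/(x-1)+\epsilon e_i/(1-q^2x)$ of $\Bn$ solve the Yang-Baxter equation
\begin{equation}\label{ybe}
Y_i(x)Y_{i+1}(xy)Y_i(y)=Y_{i+1}(y)Y_i(xy)Y_{i+1}(x).
\end{equation}
See \cite{Jon,CGX}, or \cite[section 2]{IMO} with $(q,\nu)$ there equal to $(-p^{-1},a)$. We are free to multiply them by a function of $x$, and we take, as in \cite{Pas},
\begin{align}
Y_i(z_l/z_k)&=\frac{b_{lk}\big((z_l-z_k)t_i+\epsilon z_k\big)-q^{-1}\epsilon z_k(z_l-z_k)e_i}{b_{kl}\,c_{kl}}\label{Y}\\
&=P_i^0+\frac{b_{lk}}{b_{kl}}P_i^1+\frac{b_{lk}c_{lk}}{b_{kl}c_{kl}}P_i^2 .\label{Yspec}
\end{align}
The second line is found by substituting the three eigenvalues of $t_i$. It gives $Y_i(1)=1$ and $Y_i(x)Y_i(x^{-1})=1$. The first line shows that $Y_i(x)\to t_i$ in the Brauer limit.

Suppose that a polynomial $\Psi(z)$ with values in $\Hn$ obeys the exchange relation
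\begin{equation}\label{exch}
Y_i(z_{i+1}/z_i)\,\Psi(z)=\Psi(z_{s_i}).
\end{equation}
Apply the three projectors to (\ref{exch}). Since $b_{i,i+1}c_{i,i+1}$ is prime to $b_{i+1,i}c_{i+1,i}$, we find that
\begin{equation}\label{pieces}
P_i^0\Psi,\qquad \frac{P_i^1\Psi}{b_{i,i+1}},\qquad \frac{P_i^2\Psi}{b_{i,i+1}c_{i,i+1}}\qquad\text{are polynomials symmetric in } z_i,z_{i+1}.
\end{equation}

\subsection{Statement of the theorem}\label{statement}

When the indices in (\ref{wheel0}) are brought back to $1,\dots,n$, the condition takes the form
\[
\text{(P):}\qquad \psi=0\quad\text{if}\quad\Big(\frac{z_j}{z_i},\frac{z_k}{z_j}\Big)\in\big\{(q^2,q^2),\ (p^2,q^2),\ (q^2,p^2)\big\}\quad\text{for some } i<j<k\le n .
\]
We call the linear subspaces which occur here \emph{wheels}. A polynomial obeys (P) exactly when its homogeneous parts do. Put $d_n=n(m-1)$, and let $\Mn$ be the space of homogeneous polynomials of degree $d_n$ which obey (P). The form (\ref{wheel0}) of the condition shows that $\Mn$ is preserved by the cyclic operator
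\[
(\psi\bar\sigma)(z)=a^{n-2}\,\psi(z_2,\dots,z_n,a^{-2}z_1).
\]
Operators on polynomials are written on the right, and act on vectors component by component.

\medskip\noindent\textbf{Theorem} (Pasquier).
\begin{itemize}
\item[(a)] \emph{No nonzero polynomial of degree less than $d_n$ obeys} (P)\emph{, and $\Mn$ has dimension $(n-1)!!$.}
\item[(b)] \emph{For each $i<n$, every $\psi\in\Mn$ is in exactly one way a sum}
\begin{equation}\label{split}
\psi=S_0+b_{i,i+1}S_1+b_{i,i+1}c_{i,i+1}S_2
\end{equation}
\emph{of three elements of $\Mn$, with $S_0,S_1,S_2$ polynomials symmetric in $z_i,z_{i+1}$. The operators}
\begin{equation}\label{action}
\psi\bar e_i=\tau S_0,\qquad \psi\bar t_i=aS_0-p^{-1}b_{i,i+1}S_1+p\,b_{i,i+1}c_{i,i+1}S_2
\end{equation}
\emph{make $\Mn$ an irreducible right $\Bn$-module, dual to $\Hn$.}
\item[(c)] \emph{There is a basis $(\Psi_\pi)$ of $\Mn$, unique up to a common factor, such that $\Psi=\sum_\pi\pi\,\Psi_\pi$ satisfies}
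\begin{equation}\label{dual}
t_i\Psi=\Psi\bar t_i,\qquad e_i\Psi=\Psi\bar e_i,\qquad \sigma\Psi=\Psi\bar\sigma .
\end{equation}
\emph{This vector obeys} (\ref{exch})\emph{, and $\Psi_\rho$ is a constant multiple of}
\begin{equation}\label{rho}
\prod_{i=1}^n\prod_{k=1}^{m-1}b_{i,i+k},\qquad\text{where } z_{i+n}=a^{-2}z_i .
\end{equation}
\end{itemize}

\subsection{Counting the polynomials which obey (P)}\label{count}

For $0\le r\le n$, let $V(n,r,d)$ be the space of homogeneous polynomials of degree $d$ which obey (P) and are divisible by every $b_{kl}$ with $k<l\le r$. Let $N(n,r)$ be the number of pairings of $1,\dots,n$ with no pair contained in $\{1,\dots,r\}$. Sorting these according to whether $r+1$ is paired with a smaller point, we get
\begin{equation}\label{N}
N(n,r)=N(n,r+1)+r\,N(n-2,r-1)\qquad(r<n).
\end{equation}

\noindent\textbf{Lemma 2.} \emph{We have $V(n,r,d)=0$ for $d<d_n$, and $\dim V(n,r,d_n)\le N(n,r)$. In particular $\dim\Mn\le N(n,0)=(n-1)!!$.}

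\medskip
We use induction on $n$ and, for fixed $n$, descending induction on $r$. The case $n=0$ is trivial. Let $n>0$ and $d\le d_n$. For $r=n$ the space is zero, because there are $\binom n2>d_n$ factors $b_{kl}$.

Let $r<n$ and $j=r+1$. Denote by $V_i$ the subspace of $V(n,r,d)$ whose elements are divisible by $b_{kj}$ for all $i<k<j$. Then
\[
V(n,r+1,d)=V_0\subset V_1\subset\dots\subset V_r=V(n,r,d),
\]
and $V_{i-1}$ is the kernel on $V_i$ of the substitution $z_i=z$, $z_j=q^2z$. After this substitution, any $\psi\in V_i$ becomes divisible by
\[
\phi=\prod_{k<i}(q^2z_k-z)(p^2z_k-z)\prod_{i<k<j}(z_k-q^2z)(z_k-z)\prod_{k>j}(z_k-q^4z)(z_k-p^2q^2z).
\]
The first and the last product come from (P), and the middle one from the factors $b_{ik}$ and $b_{kj}$ of $\psi$. There are two distinct factors for each of the remaining variables, so $\phi$ has degree $2(n-2)=d_n-d_{n-2}$.

Write the quotient as $\sum_s z^s\chi_s$, where the $\chi_s$ depend on the remaining $n-2$ variables. Every factor of $\phi$ involves $z$. Therefore $\phi$ does not vanish identically on a wheel or on a hyperplane $b_{kl}=0$ in the remaining variables, and
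\[
\chi_s\in V\big(n-2,\ r-1,\ d-2(n-2)-s\big).
\]
By induction, $\chi_s=0$ unless $d=d_n$ and $s=0$. Thus $V_i/V_{i-1}$ is zero for $d<d_n$, and has dimension at most $N(n-2,r-1)$ for $d=d_n$. Summing over $i$ and using (\ref{N}) completes the induction. \hfill$\square$

\subsection{The symmetrized vector}\label{sym}

On rational functions $F$ with values in $\Hn$, define
\[
(s_i\circ F)(z)=Y_i(z_i/z_{i+1})\,F(z_{s_i}).
\]
By (\ref{ybe}) and $Y_i(x)Y_i(x^{-1})=1$, this is an action of the symmetric group. Its invariants are the solutions of (\ref{exch}). Call a pair $i<j$ an \emph{inversion} of $w$ if $j$ precedes $i$ in the list $w(1),\dots,w(n)$. Expanding a reduced word for $w$ gives
\[
(w\circ F)(z)=Y_w(z)F(z_w),
\]
where $Y_w$ is a product with one factor $Y_k(z_i/z_j)$ for each inversion $i<j$. By (\ref{Y}), the denominator of this factor is $b_{ji}c_{ji}$.

Let $W$ be the set of permutations with $w(2k-1)<w(2k)$ for all $k$. We define
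\begin{equation}\label{Psi}
\boxed{\ \Psi=\sum_{w\in W}Y_w(z)\,g(z_w)\,\alpha,\qquad g(z)={\prod_{k<l}}'\ \frac{b_{kl}\,c_{kl}}{z_k-z_l}\ }
\end{equation}
where the prime excludes the pairs $(1,2),(3,4),\dots,(n-1,n)$. The product has $\binom n2-m=d_n$ factors, so $\Psi$ is homogeneous of degree $d_n$.

\medskip\noindent\textbf{Lemma 3.} \emph{The vector} (\ref{Psi}) \emph{obeys} (\ref{exch})\emph{. Its components are linearly independent polynomials with coefficients in $R$, and they obey} (P).

\medskip\noindent\emph{Exchange relation.} The function $g$ is symmetric in $z_{2k-1},z_{2k}$, and $Y_{2k-1}(x)\alpha=\alpha$ by (\ref{Yspec}). So $g\alpha$ is fixed by the subgroup generated by $s_1,s_3,\dots,s_{n-1}$, and $W$ is a set of representatives of its left cosets. Hence $\Psi$ is invariant:
\begin{equation}\label{move}
\Psi(z)=Y_w(z)\,\Psi(z_w)\qquad\text{for every permutation } w .
\end{equation}

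\noindent\emph{Absence of poles.} If $i<j$ is an inversion of $w\in W$, the positions of $j$ and $i$ do not form an excluded pair. The numerator of $g(z_w)$ therefore contains $b_{ji}c_{ji}$, and it cancels the whole denominator of $Y_w$. It follows that $\Phi=\Delta\Psi$ is a polynomial over $R$, where $\Delta=\prod_{i<j}(z_i-z_j)$. By (\ref{move}),
\[
\Phi(z)=\operatorname{sgn}(w)\,Y_w(z)\,\Phi(z_w).
\]
Taking $w=s_1$ and using $Y_1(1)=1$, we see that $\Phi$ vanishes on $z_1=z_2$. Taking any $w$ with $w(1)=i$, $w(2)=j$, we see that it vanishes on $z_i=z_j$, where $Y_w$ has no pole. So $\Psi$ is a polynomial over $R$.

\medskip\noindent\emph{Property} (P). Given $i<j<k$, choose $w$ whose list begins with $i,j,k$. Each inversion of $w$ involves some other index, so $Y_w$ is regular at a generic point of a wheel on $i,j,k$. By (\ref{move}), it is enough to treat the wheels on $1,2,3$.

Let $v$ be the value of $\Psi$ at a point of such a wheel. We can write $\{k,l\}=\{1,2\}$ in such a way that $b_{k,k+1}=0$ and $b_{l,l+1}c_{l,l+1}=0$ at this point. Then (\ref{pieces}) gives $e_kv=\tau v$ and $P^2_lv=0$. The element $Q=(t_l-a)(1+p^{-1}t_l^{-1})$ is a multiple of $P_l^2$, and by (\ref{bmw}),
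\[
e_kQe_k=\kappa\,e_k,\qquad \kappa=a^{-1}-p^{-1}a^2+(p^{-1}-a)\tau .
\]
Hence $0=e_kQe_kv=\kappa\tau v$. At $q=1$ we have $\kappa=p-p^{-3}$, so $\kappa\neq0$ in $K$, and $v=0$.

\medskip\noindent\emph{Independence.} In the Brauer limit, $Y_w\alpha$ becomes the pairing $\pi$ formed by the pairs $(w(2k-1),w(2k))$, and $g(z_w)$ becomes $\operatorname{sgn}(w)\Delta$ divided by the differences of paired variables. The $m!$ elements of $W$ which give $\pi$ differ by permuting the pairs, so they have the same sign. Thus
\begin{equation}\label{limit}
\Psi_\pi\ \longrightarrow\ \pm\, m!\prod_{i<j,\ (i,j)\notin\pi}(z_i-z_j).
\end{equation}
On the subspace where the variables paired by $\pi$ are equal, this limit is not identically zero, while the limits of all other components vanish. So the limits are independent, and the $\Psi_\pi$ are independent too. \hfill$\square$

\subsection{The three pieces and the duality relations}\label{duality}

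Lemmas 2 and 3 prove (a), and show that the $\Psi_\pi$ are a basis of $\Mn$. Every element of $\Mn$ is thus $\lambda(\Psi)$ for a unique linear form $\lambda$ on $\Hn$. The rule $\lambda(\Psi)\bar x=\lambda(x\Psi)$, for $x\in\Bn$, makes $\Mn$ the dual of $\Hn$, which is irreducible by Lemma 1. The first two relations (\ref{dual}) hold by definition.

By (\ref{pieces}), the polynomials $\lambda(P_i^0\Psi)$, $\lambda(P_i^1\Psi)$, $\lambda(P_i^2\Psi)$ give a decomposition (\ref{split}), and $\bar e_i,\bar t_i$ act on it by (\ref{action}). For uniqueness, suppose that (\ref{split}) holds with $\psi=0$. Then $S_0$ is divisible by $b_{i,i+1}$, hence by $b_{i+1,i}$. This last form does not vanish identically on any wheel, since a wheel which fixes the ratio $z_{i+1}/z_i$ fixes it to $q^2$ or $p^2$. So $S_0/b_{i+1,i}$ obeys (P), and is zero by (a). There remains $S_1=-c_{i,i+1}S_2$, which forces $S_1=S_2=0$ because $c_{i,i+1}$ is not symmetric. This proves (b).

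Another vector with components in $\Mn$ has the form $C\Psi$ with $C$ an endomorphism of $\Hn$. If it satisfies (\ref{dual}), then $C$ commutes with the $t_i$ and is a scalar. This is the uniqueness in (c).

We turn to the cyclic operator, and write $\Psi\bar\sigma=U\Psi$. For $i\le n-2$, the operator $\bar\sigma$ carries the decomposition (\ref{split}) at $i$ to the decomposition at $i+1$. Therefore $\bar t_i\bar\sigma=\bar\sigma\bar t_{i+1}$, that is, $t_iU=Ut_{i+1}$. So $U\sigma^{-1}$ commutes with $t_1,\dots,t_{n-2}$, and Lemma 1 gives $U=\gamma\sigma$ for a nonzero scalar $\gamma$. By (T3),
\begin{equation}\label{gamma}
\Psi_\rho\bar\sigma=\gamma\,\Psi_\rho .
\end{equation}

Let $2\le j\le m$. Apply (\ref{move}) to the permutation which brings $j$ to the second place and keeps the order of the other indices, at a generic point of the hyperplane $b_{1j}=0$. By (\ref{pieces}), $\Psi(z_w)$ lies in the image of $e_1$, so by (T1) it is a combination of diagrams with at most $\binom{m-1}2$ crossings. Each of the $j-2$ factors of $Y_w$ is regular there, and adds at most one crossing. Since $\binom{m-1}2+j-2<\binom m2$, (T3) shows that $b_{1j}$ divides $\Psi_\rho$.

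By (\ref{gamma}), all cyclic shifts of these factors divide $\Psi_\rho$ as well. They are the $d_n$ factors of (\ref{rho}), no two of which are proportional. So $\Psi_\rho$ is a nonzero constant multiple of (\ref{rho}). Shifting the indices by one multiplies (\ref{rho}) by $a^{-2(m-1)}$, so this product is fixed by $\bar\sigma$. Hence $\gamma=1$, which completes the proof of the theorem. \hfill$\square$

\subsubsection{The cyclic case}

Let $p=q^{-2}$ with $q$ generic, so that $a=\tau=1$. As $\Psi$ has coefficients in $R$, it can be specialized, and it still obeys (\ref{exch}) and (P). Its components stay independent, by the Brauer limit with $\beta=-1/2$. The proofs of Lemma 2, of the second half of Lemma 1 and of section \ref{duality} are unchanged. The theorem therefore holds in this case too, except for irreducibility.

The linear form $\Omega$ which gives the value $1$ to every diagram is now compatible with the Kauffman relations, and $\Omega t_i=\Omega e_i=\Omega$. So $\Omega(\Psi)=\sum_\pi\Psi_\pi$ is a nonzero symmetric polynomial. Conversely, if $\lambda(\Psi)$ is symmetric, then $\lambda t_i=\lambda$ for all $i$ by (b), and $\lambda$ is a multiple of $\Omega$ by (T2).

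Consider the deformed Pfaffian state
\begin{equation}\label{pf}
\operatorname{Pf}\Big(\frac1{b_{ij}}-\frac1{b_{ji}}\Big)\prod_{i<j}\frac{b_{ij}b_{ji}}{z_i-z_j}
=(-q-q^{-1})^m\sum_\pi\pm\prod_{i<j,\ (i,j)\notin\pi}\frac{b_{ij}b_{ji}}{z_i-z_j}.
\end{equation}
It is an antisymmetric polynomial divided by $\Delta$, hence a symmetric polynomial, and its degree is $d_n$. It is nonzero at $q=1$, by the independence of the limits (\ref{limit}). On a wheel, three variables now take the values $z,q^2z,q^4z$ in some order. The one equal to $q^2z$ cannot be paired with both of the others, so each term of (\ref{pf}) vanishes. Thus (\ref{pf}) lies in $\Mn$, and is proportional to $\sum_\pi\Psi_\pi$.

\appendix
\section{The formula for $n=4$}

For four points, (\ref{Psi}) has six terms:
\[
\Psi=(1+s_2+s_1s_2+s_3s_2+s_1s_3s_2+s_2s_1s_3s_2)\circ(g\alpha),\qquad
g=\prod_{k=1,2}\ \prod_{l=3,4}\frac{b_{kl}c_{kl}}{z_k-z_l}.
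\]
When $z_1$ and $z_2$ grow together, only the first and the last term reach the order $z_1^2z_2^2$. Using $Y_i(\infty)=pq^2t_i$ and $t_2t_1t_3t_2\alpha=\alpha$, we find for them the coefficients $p^4q^4\alpha$ and $q^4\alpha$. The explicit vector in the first appendix of \cite{Pas} has the coefficient $p^3q^6\alpha$. Our vector is therefore $p^{-3}q^{-2}(1+p^4)$ times that one.

\end{document}
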